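# ON THE POINCARÉ $n$-GROUPOID OF A SPACE VIA PATH SPACES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

A. Grothendieck [1] proposed that the fundamental groupoid of a space is the first term of a sequence of weak $n$-groupoids, the $n$-th of which remembers the homotopy groups up to degree $n$. Z. Tamsamani [2] made this precise with multi-simplicial sets. He defined weak $n$-categories, called *$n$-nerves*, and among them the $n$-groupoids. To each space $X$ he attached an $n$-fold simplicial set $\Pi_n(X)$ of homotopy classes of maps from products of simplices to $X$. His main result is the following (Theorems (2.3.5), (2.3.6) and (2.4.4) of [2]; all numbers and comparisons refer to the preprint).

**Theorem:** *Let $X$ be any topological space and let $n\ge 1$.*

**(A)** *$\Pi_n(X)$ is an $n$-nerve, and its truncations are $T^h\Pi_n(X)=\Pi_{n-h}(X)$ for $1\le h\le n$.*

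**(B)** *$\Pi_n(X)$ is an $n$-groupoid.*

**(C)** *For $x\in X$ and $1\le i\le n$ there is a natural isomorphism of groups $\pi_i(\Pi_n(X),x)\cong\pi_i(X,x)$.*

In [2], part (A) takes four constructions by gluing and retraction: two for the bijectivity of the Segal maps in the last direction, and two for the existence and uniqueness of lifts of arrows in the other directions. Part (B) takes a further retraction and homotopy, written in coordinates. Part (C) takes three more propositions.

The purpose of this note is to replace all of these by one straight-line homotopy and one classical formula. If $Y(a,b)$ is the space of paths from $a$ to $b$ in $Y$, and $c$ is such a path, the formula is
$$\pi_i(Y(a,b),c)\cong\pi_{i+1}(Y,a).\tag{$\star$}$$
The saving comes from the order of the argument. The truncations, inverses and homotopy groups of $\Pi_n(X)$ can be read off ordinary fundamental groupoids before the axioms of an $n$-nerve are checked. Still without those axioms, $(\star)$ shows that $\Pi_n$ takes weak homotopy equivalences to equivalences. The axioms then follow, since every Segal morphism is the image of a homotopy equivalence under some $\Pi_r$.

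The closest earlier work is Tamsamani's sequel [3], which builds on G. Segal [4]. The spaces $S_mY$ used below, the Segal condition for them, and the description of $\Pi_n$ by iterating them come from there (Propositions (3.1.3) and (3.2.1)). That paper also uses $(\star)$ and the invariance of $\Pi_n$ under weak equivalences. However, it takes the Theorem as known, and deduces from it that the iterated construction is an $n$-groupoid. C. Simpson [5, §1] remarks, again on the basis of Tamsamani's results, that applying $\Pi_{n-1}$ levelwise preserves the Segal condition. Recursion on path spaces is also the principle of T. Trimble's operadic definition (see [6]).

What is offered here is the use of these ideas to prove the Theorem itself, which I have not found in the literature. The later account [7] refers to [2] for the proof, and D. Blanc and S. Paoli [8] construct a different functor.

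Chapter 1 contains only definitions, and Chapter 2 is the whole proof. No result of [2] or [3] is assumed.

## CHAPTER 1: NOTIONS OF $n$-NERVE AND $n$-GROUPOID

We recall the notions of [2] that occur in the Theorem.

### (1.1).— Notations and definitions

An *$n$-pre-nerve* is a functor $\Phi:(\Delta^n)^{op}\to \mathrm{Set}$; for $n=0$ it is a set. For $M\in\Delta^k$, write $\Phi_M$ for the $(n-k)$-pre-nerve $\Phi(M,-)$. The symbols $1^k$ and $0^k$ denote strings of ones and zeros.

The *$k$-arrows* of $\Phi$ are the elements of $\Phi(1^k,0^{n-k})$, and the $0$-arrows are its *objects*. The two maps $[0]\to[1]$ in the $k$-th place give the source and target of a $k$-arrow. Two $k$-arrows are *parallel* if $k=0$, or if they have the same source and the same target.

The edges $(j-1,j)$ of $[m]$ define the *Segal morphism*
$$\delta_{[m]}:\Phi_m\longrightarrow\Phi_1\times_{\Phi_0}\cdots\times_{\Phi_0}\Phi_1\qquad(m\ge2).$$
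A *$1$-nerve* is a simplicial set whose Segal morphisms are bijective. We regard it as a category. The composite of two arrows is the edge $02$ of the $2$-simplex that has them as edges $01$ and $12$.

**Definition (1.1.1):** Suppose that $\Phi_M$ is a $1$-nerve for every $M\in\Delta^{n-1}$. The *truncation* $T\Phi$ is the $(n-1)$-pre-nerve sending $M$ to the set of isomorphism classes of objects of $\Phi_M$. We call $\Phi$ *$n$-truncatable* if $T$ can be applied to it $n$ times in succession.

In that case, passing to classes $h$ times gives maps $t^h:\Phi(M,0^h)\to T^h\Phi(M)$, with $t^0=\mathrm{id}$. Two parallel $k$-arrows are *equivalent* if they have the same image under $t^{n-k}$.

**Definition (1.1.2):** For parallel $(k-1)$-arrows $u,v$, with $1\le k\le n$, let $\Phi[u,v]$ be the set of equivalence classes of $k$-arrows from $u$ to $v$. A morphism $F:\Phi\to\Psi$ of $n$-truncatable $n$-pre-nerves is an *exterior $n$-equivalence* if $T^nF$ and all the maps
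$$\Phi[u,v]\longrightarrow\Psi[Fu,Fv]$$
are bijective. Surjectivity and injectivity are conditions (a) and (b) of [2, (1.3)].

**Definition (1.1.3):** An *$n$-nerve* is an $n$-truncatable $n$-pre-nerve $\Phi$ such that, for $1\le r\le n-1$ and $M\in\Delta^{n-r-1}$:

**(C1)** $\Phi_{M,0}$ is constant;

**(C2)** the Segal morphisms of $\Phi_M$ are exterior $r$-equivalences.

It is an *$n$-groupoid* if the categories $\mathcal C_i(\Phi)=T^{n-i}\Phi_{1^{i-1}}$, for $1\le i\le n$, are groupoids. For an object $x$, the group $\pi_i(\Phi,x)$ is the automorphism group in $\mathcal C_i(\Phi)$ of the degenerate $(i-1)$-arrow on $x$.

### (1.2).— The $n$-pre-nerve associated with a topological space

Let $R^m$ be the standard simplex, with vertices $e_0,\dots,e_m$, and identify $R^1$ with $[0,1]$. For $M=(m_1,\dots,m_n)$ put $R^M=R^{m_1}\times\cdots\times R^{m_n}$.

**Definition (1.2.1):** Let $X_M$ be the set of continuous maps $f:R^M\to X$ which satisfy, for every $k$, the condition

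$(\mathrm G_k)$ if $x_k$ is a vertex, then $f(x_1,\dots,x_n)$ does not depend on $x_{k+1},\dots,x_n$.

Two elements of $X_M=X_{M,0}$ are *homotopic* if they are the two ends of an element of $X_{M,1}$. The set of homotopy classes is $\Pi_n(X)(M)$.

Simplicial operators send vertices to vertices. Hence $\Pi_n(X)$ is an $n$-pre-nerve, functorial in $X$. For $n=0$ it is the set $\pi_0(X)$ of path components.

**Remarks (1.2.2):** (1) This is the form of the definition used in the proofs of [2] and in [7]. In [2] it is first given recursively: $X_{M,m}$ consists of the continuous maps $R^m\to X_M$ along which the vertices in the last direction of $M$ stay fixed. With the compact-open topology on $X_M$, the two forms agree by the exponential law. Indeed, once some $x_k$ is a vertex, $x_n$ may be taken to be a vertex without changing the value, and the value is then independent of the new variable.

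(2) The word "parallel" in (1.1.2) is tacit in [2]. It is the standard reading (see [6]), and without it (C2) would fail for $\Pi_3(\mathbb R)$. To see this, take two distinct singular triangles with the same edges $01$ and $12$. Their identity arrows in $\Pi_3(\mathbb R)_2$ have the same image under $\delta_{[2]}$. But no $2$-arrow joins them, because their sources differ.

## CHAPTER 2: THE POINCARÉ $n$-GROUPOID

We first express $\Pi_n$ through mapping spaces, then compute its truncations and homotopy groups, and check the axioms last. Mapping spaces carry the compact-open topology. We use three textbook facts [9, §1.1, §4.3 and Appendix].

- For $K$ compact Hausdorff, continuous maps $Z\to\mathrm{Map}(K,Y)$ correspond to continuous maps $K\times Z\to Y$ (the exponential law).
- Concatenation of paths is associative, and has units and inverses, up to reparametrisation homotopies that depend continuously on the paths. In particular the fundamental groupoid is a groupoid.
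- For $i\ge0$, $\pi_i(Y(a,a),\mathrm{const})=\pi_{i+1}(Y,a)$, naturally in $(Y,a)$.

### (2.1).— Spaces of simplices and of paths

Let $K$ be a compact convex set with finitely many marked points. For each choice of values in $Y$ at the marked points, take the space of maps $K\to Y$ with those values. Let $Y^K$ be the *topological sum* of these spaces. For connected $Z$, a continuous map $Z\to Y^K$ is thus a continuous map $K\times Z\to Y$ that is constant on $\{e\}\times Z$ for every marked point $e$. Put
$$S_mY=Y^{R^m}\ \text{ (vertices marked)},\qquad E_mY=Y^{[0,m]}\ \text{ (integers marked)}.$$
Then $m\mapsto S_mY$ is a simplicial space, and $S_0Y$ is the set $Y$ with the discrete topology. Cutting $[0,m]$ at the integers, we have
$$S_1Y=\coprod_{a,b}Y(a,b),\qquad E_mY=\coprod_{a_0,\dots,a_m}Y(a_0,a_1)\times\cdots\times Y(a_{m-1},a_m).\tag{1}$$
For $M=(m_1,\dots,m_k)$ write $S_MX=S_{m_k}\cdots S_{m_1}X$.

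**Lemma (2.1.1):** *(a) For $M\in\Delta^k$ with $k\le n$, we have $\Pi_n(X)_M=\Pi_{n-k}(S_MX)$, naturally in $M$ and $X$.*

*(b) $\Pi_n$ preserves sums and finite products. In particular it takes a discrete space to the constant pre-nerve on its points.*

**Proof:** (a) Let $f:R^m\times R^N\to X$ be continuous. Condition $(\mathrm G_1)$ says that $f$ is a continuous map $R^N\to S_mX$. The other conditions say that this map belongs to $(S_mX)_N$. So $X_{m,N}=(S_mX)_N$, and by iteration $X_{M,N}=(S_MX)_N$, naturally in all variables. The same identity for $(N,1)$ shows that the homotopies correspond.

(b) The functor $Y\mapsto Y_N$ preserves finite products. It preserves sums because $R^N$ is connected. The same holds for $Y\mapsto Y_{N,1}$. So homotopy is taken factor by factor in a product, and summand by summand in a sum. ∎

Let $w:[0,m]\to R^m$ be the polygonal path through the vertices, with $w(j)=e_j$. Let $\ell:R^m\to[0,m]$ be the affine map with $\ell(e_j)=j$. Both preserve marked points, so they induce maps $w^*:S_mY\to E_mY$ and $\ell^*:E_mY\to S_mY$.

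**Lemma (2.1.2):** *The map $w^*$ is a homotopy equivalence. For every $r\ge0$, the Segal morphism $\delta_{[m]}$ of $\Pi_{r+1}(Y)$ is $\Pi_r(w^*)$.*

**Proof:** We have $\ell w=\mathrm{id}$, and the straight-line homotopy from $w\ell$ to the identity of $R^m$ fixes the vertices. Hence $\ell^*$ is a homotopy inverse of $w^*$.

By (1) and (2.1.1)(b),
$$\Pi_r(E_mY)=\Pi_r(S_1Y)\times_{\Pi_r(S_0Y)}\cdots\times_{\Pi_r(S_0Y)}\Pi_r(S_1Y).$$
By (2.1.1)(a), this is the target of $\delta_{[m]}$, and $\Pi_r(S_mY)$ is its source. The $j$-th component of $w^*$ is restriction to the edge $(j-1,j)$, as required. ∎

**Lemma (2.1.3):** *For $c\in Y(a,b)$ and $i\ge0$ there is a bijection $(\star)$, natural in $(Y,c)$. For $i\ge1$ it is an isomorphism of groups.*

**Proof:** Appending $c$ is a homotopy equivalence $Y(a,a)\to Y(a,b)$, whose inverse appends the reverse of $c$. It sends the constant loop to a reparametrisation of $c$, which is joined to $c$ by linear interpolation of the parameter. Both the map and this path are natural in $(Y,c)$. Therefore
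$$\pi_i(Y(a,b),c)\cong\pi_i(Y(a,a),\mathrm{const})=\pi_{i+1}(Y,a).\qquad∎$$

### (2.2).— Truncations and homotopy groups of $\Pi_n(X)$

**Proposition (2.2.1):** *(a) $\Pi_1(Y)$ is a $1$-nerve, and is the fundamental groupoid of $Y$.*

*(b) $\Pi_n(X)$ is $n$-truncatable, and $T^h\Pi_n(X)=\Pi_{n-h}(X)$ naturally in $X$.*

*(c) For $k<n$, the $k$-arrows of $\Pi_n(X)$ are the points of $S_1^kX$, and $t^{n-k}$ sends a point to its path component. The $n$-arrows are the path components of $S_1^nX$.*

**Proof:** (a) By (2.1.2) the Segal maps are the bijections $\pi_0(w^*)$. The objects are the points of $Y$, and the arrows are the homotopy classes of paths with fixed ends. Two consecutive paths form a map $g:[0,2]\to Y$. The triangle $g\ell$ has them as its edges $01$ and $12$. Its edge $02$ is $t\mapsto g(2t)$, which is their concatenation.

(b) For $M\in\Delta^{n-1}$, (2.1.1)(a) gives $\Pi_n(X)_M=\Pi_1(S_MX)$. By (a), this is a $1$-nerve, and its set of isomorphism classes of objects is $\pi_0(S_MX)=\Pi_{n-1}(X)(M)$. Thus $T\Pi_n(X)=\Pi_{n-1}(X)$. Now iterate.

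(c) By (2.1.1)(a), the $k$-arrows form the set $\pi_0(S_0^{n-k}S_1^kX)$, and $S_0$ only makes a space discrete. By the proof of (b), each step of $t^{n-k}$ is a map $\pi_0(S_0Y)\to\pi_0(Y)$ sending a point to its path component. All the steps except the last are therefore identities. ∎

**Proposition (2.2.2):** *For $1\le i\le n$, the category $\mathcal C_i(\Pi_n(X))$ is a groupoid. The automorphism group of any object $u$ is naturally isomorphic to $\pi_i(X,x)$, where $x\in X$ is the iterated source of $u$.*

**Proof:** By (2.1.1)(a) and (2.2.1),
$$\mathcal C_i(\Pi_n(X))=T^{n-i}\,\Pi_{n-i+1}(S_1^{i-1}X)=\Pi_1(S_1^{i-1}X),$$
which is a fundamental groupoid. Write $s$ for the source. Since $Y(a,b)$ is a summand of $S_1Y$, formula $(\star)$ gives
$$\mathrm{Aut}(u)=\pi_1(S_1^{i-1}X,u)\cong\pi_2(S_1^{i-2}X,su)\cong\cdots\cong\pi_i(X,s^{i-1}u).\qquad∎$$

### (2.3).— Exterior equivalences and the axioms of an $n$-nerve

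A *weak equivalence* is a continuous map that induces a bijection on $\pi_0$ and isomorphisms on all homotopy groups at all base points.

**Proposition (2.3.1):** *If $f:Y\to Z$ is a weak equivalence, then $\Pi_n(f)$ is an exterior $n$-equivalence.*

**Proof:** First, each map $Y(a,b)\to Z(fa,fb)$ is again a weak equivalence. If $Y(a,b)$ is empty, then so is $Z(fa,fb)$, because $\pi_0(f)$ is injective. Otherwise apply (2.1.3) at each base point $c$.

Now let $u,v$ be parallel $(k-1)$-arrows of $\Pi_n(Y)$, with $1\le k\le n$. Let $Y(u,v)$ be the space of paths from $u$ to $v$ in $S_1^{k-1}Y$. It is a summand of $S_1^kY$, so (2.2.1)(c) gives, both for $k<n$ and for $k=n$,
$$\Pi_n(Y)[u,v]=\pi_0\,Y(u,v).$$

If $k\ge2$, being parallel means that $u$ and $v$ lie in one summand $Y(u',v')$ of $S_1^{k-1}Y$. So $Y(u,v)$ is a path space of $Y(u',v')$. The arrows $u'$ and $v'$ are themselves parallel, since a path joins them. By the first paragraph and induction on $k$, the map $Y(u,v)\to Z(fu,fv)$ is a weak equivalence. In particular it is bijective on $\pi_0$.

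Finally, $T^n\Pi_n(f)=\pi_0(f)$ is bijective. ∎

**Proof of the Theorem:** Truncatability and the formula for the truncations are (2.2.1)(b). Let $1\le r\le n-1$ and $M\in\Delta^{n-r-1}$, and put $Y=S_MX$. By (2.1.1)(a), $\Pi_n(X)_M=\Pi_{r+1}(Y)$.

**(C1)** The pre-nerve $\Pi_n(X)_{M,0}=\Pi_r(S_0Y)$ is constant, by (2.1.1)(b).

**(C2)** By (2.1.2), each Segal morphism of $\Pi_{r+1}(Y)$ is $\Pi_r$ of a homotopy equivalence. By (2.3.1), it is an exterior $r$-equivalence.

This proves (A). Proposition (2.2.2) now gives (B). Applied to the degenerate $(i-1)$-arrow on $x$, it gives (C). ∎

## CONTENTS

Introduction

**Chapter 1: Notions of $n$-nerve and $n$-groupoid**
- (1.1) Notations and definitions
- (1.2) The $n$-pre-nerve associated with a topological space

**Chapter 2: The Poincaré $n$-groupoid**
- (2.1) Spaces of simplices and of paths
- (2.2) Truncations and homotopy groups of $\Pi_n(X)$
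- (2.3) Exterior equivalences and the axioms of an $n$-nerve

## BIBLIOGRAPHICAL REFERENCES

[1] A. Grothendieck, *Pursuing Stacks*, manuscript (1983).

[2] Z. Tamsamani, Sur des notions de $n$-catégorie et $n$-groupoïde non strictes via des ensembles multi-simpliciaux, arXiv:alg-geom/9512006 (1995); journal version in *K-Theory* 16 (1999), 51–99.

[3] Z. Tamsamani, Equivalence de la théorie homotopique des $n$-groupoïdes et celle des espaces topologiques $n$-tronqués, arXiv:alg-geom/9607010 (1996).

[4] G. Segal, Categories and cohomology theories, *Topology* 13 (1974), 293–312.

[5] C. Simpson, Effective generalized Seifert–Van Kampen: how to calculate $\Omega X$, arXiv:q-alg/9710011 (1997).

[6] T. Leinster, A survey of definitions of $n$-category, *Theory Appl. Categ.* 10 (2002), 1–70; arXiv:math/0107188.

[7] L. Moser, V. Ozornova, S. Paoli, M. Sarazola, P. Verdugo, Stable homotopy hypothesis in the Tamsamani model, arXiv:2001.05577 (2020).

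[8] D. Blanc, S. Paoli, Segal-type algebraic models of $n$-types, *Algebr. Geom. Topol.* 14 (2014), 3419–3491.

[9] A. Hatcher, *Algebraic Topology*, Cambridge University Press (2002).
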